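\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\UU}{\mathbf U}
\newcommand{\GG}{\mathbf G}
\newcommand{\KK}{\mathcal K}
\newcommand{\nm}[1]{\left\Vert{#1}\right\Vert}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem*{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{Prob}{Problem}

\begin{document}

\baselineskip=17pt

\title{Well separated products of unitary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct finitely generated dense subgroups of $SU(m)$ whose words are
separated with an exponent at most $1+1/m+\varepsilon$ times the one forced by
the pigeonhole principle. Thus the pigeonhole bound is asymptotically sharp.
\end{abstract}

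\maketitle

\section{Introduction}

Let $m\geq2$, and let $g_1,\ldots,g_k\in SU(m)$ generate an infinite group.
Denote by $B_n$ the set of products of at most $n$ factors $g_i^{\pm1}$, and by
$\delta_n$ the least distance between two different elements of $B_n$ in the
operator norm. As $SU(m)$ has dimension $m^2-1$, a comparison of volumes gives
\begin{equation}\label{volume}
 \delta_n \ll_m |B_n|^{-1/(m^2-1)} .
\end{equation}
In other words, the \emph{separation exponent}
\[ \beta=(m^2-1)\limsup_{n\to\infty}\frac{\log(1/\delta_n)}{\log|B_n|} \]
is at least $1$. For comparison, independent uniform random points have a least
distance that corresponds to the value $2$. How close to $1$ can the exponent of
a dense subgroup be?

Exponential lower bounds for $\delta_n$ were introduced by Gamburd, Jakobson and
Sarnak \cite{GJS} as a noncommutative Diophantine condition. Working in $SU(2)$,
they noted the restriction \eqref{volume} and verified the condition for matrices
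with algebraic entries. It is an essential ingredient of the spectral gap
theorem of Bourgain and Gamburd \cite{BG}. For nilpotent groups the analogous
exponent of a generic subgroup was studied by Aka, Breuillard, Rosenzweig and
de Saxc\'e \cite{ABRS}.

The best earlier example known to us consists of the words of even length in the
quaternion generators of Lubotzky, Phillips and Sarnak \cite{LPS}. Here $B_n$ has
about $p^{2n}$ elements, and the quotient of two of them has its trace in
$p^{-2n}\Z$. This gives $\delta_n\gg p^{-n}$, that is, $\beta\leq3/2$.

We show that the exponent can be arbitrarily close to $1$. This will follow
from an estimate in which $m^2-m$ takes the place of $m^2-1$.

\begin{Th}\label{words}
For every $m\geq2$ there is a constant $C=C(m)$ with the following property.
For every $k\geq2$ there are $g_1,\ldots,g_k\in SU(m)$ such that, for all
$n\geq1$, the $k^n$ products $g_{i_1}\cdots g_{i_n}$ are distinct and
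\[ \delta_n\geq (Ck)^{-n/(m^2-m)} . \]
\end{Th}

Let $\beta_m$ be the infimum of $\beta$ over all finite sets that generate a
dense subgroup of $SU(m)$.

\begin{Th}\label{limit}
We have $1\leq\beta_m\leq1+1/m$. In particular $\beta_m\to1$ as $m\to\infty$.
\end{Th}

This answers the question as the dimension grows. It does not determine
$\beta_m$ for any single $m$, and for $m=2$ it only recovers the value $3/2$.

\begin{Prob}
Is $\beta_m>1$ for every $m$? Is $\beta_2=3/2$?
\end{Prob}

If we allow infinitely many generators and measure the elements by a height
instead of a word length, then the volume bound is attained up to a constant
factor in every dimension. Recall that $U(m)$ has dimension $m^2$.

\begin{Th}\label{height}
For every $m\geq2$ there are a subgroup $\Gamma\subset U(m)$ and a function $h$
from $\Gamma$ to the positive integers such that
\[ h(xy)\leq h(x)h(y),\qquad h(x^{-1})=h(x), \]
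the number of elements with $h(x)\leq X$ lies between two positive constant
multiples of $X$ for $X\geq1$, and
\[ \nm{x-y}\geq\bigl(h(x)h(y)\bigr)^{-1/(2m^2)}\qquad(x\neq y). \]
\end{Th}

For $m=1$ the corresponding group consists of the numbers $\rho/\bar\rho$ with
$\rho$ a nonzero Gaussian integer. The separation of these numbers is a familiar
tool for Sidon sequences, see \cite{CR}.

Our matrices are the unitary elements of a cyclic division algebra. Such
matrices have been used in coding theory precisely because their differences
are nonsingular, see Oggier \cite{Og}. What we exploit is that $\det(x-1)$
vanishes to order $m$ at the identity, while its denominator need be no larger
than that of a single entry. For $m=2$ it equals $2-\operatorname{tr}x$, and the
argument reduces to the classical one with traces, used for instance by Buser
and Sarnak \cite{BS}.

\section{Proof of Theorem \ref{words}}

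{\bf The algebra.}
Take a prime $r\equiv1\pmod{2m}$, and let $F$ be the subfield of degree $m$ of the
$r$-th cyclotomic field. It is real and cyclic. By Dirichlet's theorem there is a
prime $q\equiv1\pmod4$ which is a primitive root modulo $r$. Write
$q=\rho\bar\rho$ in $\Z[i]$, and put $\alpha=\rho/\bar\rho$.

The field $L=F(i)$ is cyclic of degree $m$ over $\Q(i)$. Let $\sigma$ generate its
Galois group; it commutes with complex conjugation. For $\lambda\in L$ put
\[ \Delta(\lambda)=\diag(\lambda,\sigma\lambda,\ldots,\sigma^{m-1}\lambda). \]
Let $u$ be the matrix whose only nonzero entries are $u_{j,j+1}=1$ for $j<m$ and
$u_{m,1}=\alpha$. Then $u^m=\alpha$ and
$u\Delta(\lambda)u^{-1}=\Delta(\sigma\lambda)$, so
\[ D=\Bigl\{\sum_{j=0}^{m-1}\Delta(\lambda_j)u^j:\ \lambda_j\in L\Bigr\} \]
is the cyclic algebra belonging to $L$, $\sigma$ and $\alpha$.

By Wedderburn's criterion \cite[Chapter 15]{Pi}, this is a division algebra if
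none of $\alpha,\ldots,\alpha^{m-1}$ is a norm from $L$ to $\Q(i)$. Since $q$ is inert
in $F$, the prime $\rho$ is inert in $L$. Hence the exponent of $\rho$ in any norm
is a multiple of $m$, while its exponent in $\alpha^j$ is $j$. So \emph{every
nonzero matrix in $D$ is invertible}.

As $|\alpha|=1$, the matrix $u$ is unitary, and $D$ is closed under the adjoint
$x\mapsto x^*$. A basis of $D$ over $\Q(i)$ is a basis of $M_m(\C)$ over $\C$, and
the reduced norm of $D$ is the determinant.

\medskip
{\bf Lattices.}
By a \emph{lattice} we mean the $\Z$-span of a $\Q$-basis of $D$. It is a lattice in
the real vector space $M_m(\C)$, and left multiplication by $x\in D$, $x\neq0$,
multiplies its covolume by $|\det x|^{2m}$. For two lattices of equal covolume put
\[ I(M,M')=[M+M':M]. \]
This is symmetric in $M$ and $M'$, and it does not change if both lattices are
multiplied from the left by the same element. We also have
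\begin{equation}\label{triangle}
 I(M,M'')\leq I(M,M')\,I(M',M''),
\end{equation}
because $(M+M'+M'')/(M+M')$ is a quotient of $(M'+M'')/M'$.

\begin{Lem}
If $x\in D$ is unitary and $x\neq1$, then for every lattice $M$ we have
\[ \nm{x-1}\geq I(M,xM)^{-1/(2m^2)} . \]
\end{Lem}

\begin{proof}
Since $x-1$ is invertible, $(x-1)M$ is a lattice. It is contained in $M+xM$.
Comparing covolumes we obtain
\[ \frac1{I(M,xM)}\leq|\det(x-1)|^{2m}\leq\nm{x-1}^{2m^2}. \qedhere\]
\end{proof}

It remains to find many unitary elements that move a lattice only a little.
We first do this locally. Define algebraic groups over $\Q$ by
\[ \UU(A)=\{x\in D\otimes_\Q A:\ xx^*=1\} \]
for commutative $\Q$-algebras $A$, and let $\GG\subset\UU$ be the kernel of the
reduced norm. Thus $\UU(\Q)=D\cap U(m)$ and $\GG(\Q)=D\cap SU(m)$.

Let $\Af$ be the ring of finite adeles. The group $\UU(\Af)$ acts on lattices by
left multiplication on each completion. This action extends that of $\UU(\Q)$,
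and it preserves the covolume and $I$. We shall use Borel's finiteness theorem
\cite[Theorem 5.1]{Bo}: \emph{if $\mathbf H$ is a linear algebraic group over $\Q$
and $\KK$ is a compact open subgroup of $\mathbf H(\Af)$, then $\mathbf H(\Q)$ has
finitely many orbits on $\mathbf H(\Af)/\KK$.}

Fix a lattice $\Lambda$. For all but finitely many primes $p\equiv1\pmod4$ the
completion $\Lambda\otimes\Z_p$ is a ring, is stable under $*$, and is isomorphic to
$M_m(\Z_p)\times M_m(\Z_p)$. Call these primes \emph{good}. The involution
interchanges the two factors, since it is complex conjugation on the centre.
Hence we can choose the isomorphism so that $(x,y)^*=(y^T,x^T)$. Then
\[ \UU(\Q_p)=GL_m(\Q_p),\qquad \GG(\Q_p)=SL_m(\Q_p), \]
where a matrix $g$ acts as $g$ on the first factor and as $(g^T)^{-1}$ on the
second. For $g=\diag(p^{e_1},\ldots,p^{e_m})$, regarded as an adele which is $1$ at
the other primes, we get
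\begin{equation}\label{index}
 I(\Lambda,g\Lambda)=p^{\,m(|e_1|+\cdots+|e_m|)} .
\end{equation}
Indeed, $g$ multiplies the $j$-th row by $p^{e_j}$ in the first factor and by
$p^{-e_j}$ in the second.

\medskip
{\bf A directed graph.}
Fix a good prime $p$. Let $K$ be the group of matrices in $SL_m(\Z_p)$ that are
congruent to $1$ modulo $p$, and put
\[ a=\diag(p,1,\ldots,1,p^{-1}),\qquad d=p^{2(m-1)} . \]
We claim that
\begin{equation}\label{cosets}
 [K:K\cap a^nKa^{-n}]=d^n\qquad(n\geq1).
\end{equation}
By Gaussian elimination, every element of $K$ is uniquely the product of a lower
unitriangular, a diagonal and an upper unitriangular element of $K$. The Haar
measure of $K$ is the product of the Haar measures of these three groups.
Conjugation by $a^n$ enlarges the first group and fixes the second. In the third
it multiplies the entry $(1,m)$ by $p^{2n}$ and the $2(m-2)$ entries $(1,j)$,
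$(j,m)$ with $1<j<m$ by $p^n$, and it leaves the others alone. The triangular
decomposition of a matrix is unique, so \eqref{cosets} follows.

Let $\KK$ be the group of those elements of $\GG(\Af)$ that fix $\Lambda$ and whose
component at $p$ lies in $K$. It is compact and open. We make $\GG(\Af)/\KK$ into a
directed graph by drawing an edge from $g\KK$ to each of the cosets $g\kappa a\KK$,
$\kappa\in K$. The group $\GG(\Q)$ acts on this graph from the left.

By \eqref{cosets} with $n=1$, every vertex has outdegree $d$. So exactly $d^n$ paths
of length $n$ start from $g\KK$. Their endpoints include all the cosets
$g\kappa a^n\KK$, and by \eqref{cosets} there are $d^n$ of these. Consequently
\emph{two paths with the same starting point, length and endpoint coincide}.

To the vertex $v=g\KK$ we attach the lattice $M_v=g\Lambda$. If there is an edge
from $v$ to $w$, then by \eqref{index}
\begin{equation}\label{edge}
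 I(M_v,M_w)=I(\Lambda,a\Lambda)=p^{2m}.
\end{equation}

\medskip
{\bf The generators.}
Consider the random walk that leaves each vertex along a uniformly chosen edge.
It induces a Markov chain on the set of orbits of $\GG(\Q)$, and this set is
finite by Borel's theorem. Choose a vertex $v$ whose orbit is a recurrent state,
and let $\tau$ be the period of that state. The probability of being in this state
after $j\tau$ steps tends to a positive limit. Hence there are $c>0$ and $R_0$ such
that, for every multiple $R\geq R_0$ of $\tau$, at least $cd^R$ of the paths of
length $R$ from $v$ end in the orbit of $v$. All the choices so far depend on $m$
only.

Given $k$, take the least such $R$ with $cd^R\geq k$. Then
\begin{equation}\label{R}
 d^R\leq Ck
\end{equation}
with a constant $C=C(m)$. Select $k$ of these paths. Their endpoints are distinct,
and we can write them as $g_1v,\ldots,g_kv$ with $g_i\in\GG(\Q)\subset SU(m)$. These
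will be our matrices.

Joining translates of the selected paths we obtain a path of length $Rn$ that
visits
\[ v,\quad g_{i_1}v,\quad g_{i_1}g_{i_2}v,\quad\ldots,\quad g_{i_1}\cdots g_{i_n}v \]
at the times $0,R,\ldots,Rn$. If $g_{i_1}\cdots g_{i_n}=g_{j_1}\cdots g_{j_n}$, then the
two corresponding paths have the same endpoint, so they coincide. In particular
$g_{i_1}v=g_{j_1}v$, that is, $i_1=j_1$. Cancelling this factor and repeating the
argument, we see that the $k^n$ products are distinct.

Finally we estimate $\delta_n$. Put $M=M_v$. By \eqref{triangle}, \eqref{edge} and
the symmetry and invariance of $I$ we have
\[ I(M,g_i^{-1}M)=I(M,g_iM)\leq p^{2mR}. \]
If $x\neq y$ are elements of $B_n$, then $w=x^{-1}y$ is a product of at most $2n$
factors $g_i^{\pm1}$, so $I(M,wM)\leq p^{4mRn}$. The Lemma and \eqref{R} yield
\[ \nm{x-y}=\nm{w-1}\geq p^{-2Rn/m}=d^{-Rn/(m^2-m)}\geq(Ck)^{-n/(m^2-m)} . \]

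\section{Proof of Theorem \ref{limit}}

The lower bound is \eqref{volume}. For the matrices of Theorem \ref{words} we have
$|B_n|\geq k^n$, hence
\[ \beta\leq\frac{m^2-1}{m^2-m}\cdot\frac{\log Ck}{\log k} . \]
The right side tends to $1+1/m$ as $k\to\infty$. So it is enough to prove that these
matrices generate a dense subgroup when $k$ is large.

Suppose that the closure $H$ of this subgroup is a proper subgroup of $SU(m)$.
Since $SU(m)$ is connected, $H$ has codimension $s\geq1$. The group $SU(m)$ acts by
isometries of an invariant metric on the $s$-dimensional manifold $SU(m)/H$. The
kernel of this action is finite, as the Lie algebra of $SU(m)$ is simple.
Therefore $m^2-1\leq s(s+1)/2$. This forces $s\geq m$, so $\dim H\leq m^2-m-1$.

The volume bound inside $H$ now gives
\[ k^n\leq|B_n|\ll_H\delta_n^{-\dim H}\leq(Ck)^{n(1-1/(m^2-m))} . \]
Taking $n$-th roots and letting $n\to\infty$ we find $k\leq(Ck)^{1-1/(m^2-m)}$, which
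is false for large $k$.

\section{Proof of Theorem \ref{height}}

We keep the notation of Section 2 and put
\[ \Gamma=D\cap U(m),\qquad h(x)=I(\Lambda,x\Lambda). \]
The relations $h(xy)\leq h(x)h(y)$ and $h(x^{-1})=h(x)$ follow from
\eqref{triangle} and from the symmetry and invariance of $I$. The Lemma, applied
to $x^{-1}y$, gives the lower bound for $\nm{x-y}$.

In particular the elements of height at most $X$ are $X^{-1/m^2}$-separated, so
their number is $O(X)$. We have to show that it is also $\gg X$. Since $h(1)=1$, we
may assume that $X$ is large.

First we count lattices in the orbit $\UU(\Af)\Lambda$. Let $p$ be a good prime.
There are $(p^m-1)/(p-1)$ submodules of index $p$ in $\Z_p^m$, and equally many
submodules of $\Q_p^m$ that contain $\Z_p^m$ with index $p$. Each has the form
$g\Z_p^m$ with
\[ g=\kappa\diag(p^{\pm1},1,\ldots,1),\qquad\kappa\in GL_m(\Z_p). \]
The lattice $g\Lambda$ determines $g\Z_p^m$, and $I(\Lambda,g\Lambda)=p^m$ by
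\eqref{index}. So we have at least $2p^{m-1}$ ways of changing $\Lambda$ at $p$, and
changes at different primes can be made independently.

Put $b(n)=2^{\omega(n)}$ if $n$ is a product of $\omega(n)$ distinct good primes, and
$b(n)=0$ otherwise. We have found at least $b(n)n^{m-1}$ lattices $M$ in the orbit
with $I(\Lambda,M)=n^m$. The series
\[ \sum_n b(n)n^{-s}=\prod_{p\text{ good}}(1+2p^{-s}) \]
is the Dedekind zeta function of $\Q(i)$ multiplied by a Dirichlet series which
converges absolutely for $\operatorname{Re}s>1/2$ and is positive at $s=1$. Hence
$b$ has a positive mean value, and the orbit contains at least
\[ \sum_{n\leq X^{1/m}}b(n)n^{m-1}\gg X \]
lattices $M$ with $I(\Lambda,M)\leq X$.

Apply Borel's theorem to $\UU$ and the stabilizer of $\Lambda$. It shows that the
orbit is the union of finitely many orbits of $\Gamma$, say those of
$\Lambda_1,\ldots,\Lambda_t$. Write each of our lattices as $M=x\Lambda_j$ with
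$x\in\Gamma$. A given $x$ arises from at most $t$ lattices, and by \eqref{triangle}
\[ h(x)\leq I(\Lambda,M)\,I(x\Lambda_j,x\Lambda)\leq X\max_jI(\Lambda_j,\Lambda). \]
Thus $\gg X$ elements of $\Gamma$ have height $O(X)$, which completes the proof.

The division algebra cannot be replaced here by the full matrix algebra over
$\Q(i)$. With $\Lambda=M_m(\Z[i])$ and a positive integer $t$, the matrix
$\diag\bigl((t+i)/(t-i),1,\ldots,1\bigr)$ has height at most $(t^2+1)^m$. The
matrices belonging to $t$ and $t+1$ are less than $2/t^2$ apart. So elements of
height at most $X$ would come within $O(X^{-1/m})$ of each other, instead of
staying $X^{-1/m^2}$ apart.

\end{document}
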